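\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\p}{\varphi}
\newcommand{\e}{\varepsilon}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Every II$_1$ factor contains a weakly dense Popa algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weakly dense Popa algebras are known to exist in McDuff factors and in free group factors. We show that every II$_1$ factor with separable predual contains one, and that one with a unique trace exists precisely when the factor embeds into $\cR^\omega$. In the real rank zero case we determine the tracial representation theory of Popa algebras completely.
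\end{abstract}

\maketitle

\section{Introduction}

In \cite{popa} Sorin Popa carried his local quantization technique over to C$^*$-algebras, and singled out the class which now bears his name. A simple, separable, unital C$^*$-algebra $A$ is a \emph{Popa algebra} if, for each finite set $F\subset A$ and $\e>0$, there is a nonzero finite dimensional subalgebra $D\subset A$ whose unit $e$ satisfies
$$\|ex-xe\|<\e \quad\text{and}\quad \operatorname{dist}(exe,D)<\e \qquad (x\in F).$$
Such algebras are quasidiagonal. Popa proved the converse for simple unital algebras of real rank zero.

Measured in the $2$-norm, this condition characterizes the hyperfinite II$_1$ factor $\cR$. Popa therefore asked whether $\cR$ is the only II$_1$ factor arising from a GNS representation of a Popa algebra \cite[Remark 3.4.2]{popa}. It is not, and that leaves the problem of deciding \emph{which} factors arise. The known results are these.\footnote{All factors in this paper have separable predual, and `trace' means tracial state unless we say otherwise.}
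\begin{enumerate}
\item[$\bullet$] Every McDuff factor arises. In fact Brown found one Popa algebra which is weakly dense in all of them \cite[Theorem 5.3.3]{brown:means}.

\item[$\bullet$] The interpolated free group factors arise, by Brown and Dykema \cite{bd}.\footnote{According to the recent preprint \cite{openai}, these are all the same factor.}

\item[$\bullet$] A Popa algebra with a \emph{unique} trace can generate a non-hyperfinite factor \cite{brown:unique}. The example is approximately divisible, so its factor is again McDuff.
\end{enumerate}

To our knowledge the list ends there. In particular it contains no factor with property (T), the test case raised among the questions in \cite{brown:means}. One might expect an obstruction for such factors, since property (T) is usually hostile to finite dimensional approximation.

We show that there is no obstruction for any factor, and that with a unique trace the only obstruction is Connes embeddability. Say that a unital algebra has \emph{comparison} if, for projections $p,q$ in any matrix algebra over it, $p\precsim q$ whenever $\tau(p)<\tau(q)$ for all traces $\tau$.

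\begin{thm}\label{thm:main}
Every II$_1$ factor $M$ contains a weakly dense Popa algebra with real rank zero, stable rank one, comparison, and a dense nest of residually finite dimensional (RFD) subalgebras. This algebra can be chosen to have a unique trace if $M$ embeds into $\cR^\omega$, and exactly two extremal traces otherwise. In the second case no weakly dense, unital, quasidiagonal subalgebra of $M$ has a unique trace.
\end{thm}

Both cases occur, by \cite{mip}. The first includes the property (T) factor $L(\mathrm{SL}_3(\mathbb Z))$, since $\mathrm{SL}_3(\mathbb Z)$ is residually finite.

Theorem \ref{thm:main} comes from a statement about all traces at once. Call a trace $\tau$ on $B$ \emph{hyperlinear} if $\pi_\tau(B)''$ has a trace preserving embedding into $\cR^\omega$, and let $T(B)$ be the space of traces.

\begin{thm}\label{thm:general}
Let $B$ be a separable, unital C$^*$-algebra which has a hyperlinear trace and contains, unitally, a simple infinite dimensional AF algebra. There is an infinite dimensional Popa algebra $A$, with a dense nest of RFD subalgebras, such that:
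\begin{enumerate}
\item[(a)] for every unital representation $\pi$ of $B$, the algebra $A$ embeds as a weakly dense unital subalgebra of $\pi(B)''$;
\item[(b)] there is an affine homeomorphism $\tau\mapsto\hat\tau$ of $T(B)$ onto $T(A)$ with $(\pi_{\hat\tau}(A)'',\hat\tau)\cong(\pi_\tau(B)'',\tau)$ for every $\tau$;
\item[(c)] $A$ has each of real rank zero, stable rank one and comparison that $B$ has.
\end{enumerate}
\end{thm}

In real rank zero the hypotheses are the best possible.

\begin{cor}\label{cor:rr}
Let $B$ be separable and unital, with real rank zero. There is an infinite dimensional Popa algebra satisfying {\rm (b)} if and only if $B$ has a hyperlinear trace and no nonzero finite dimensional quotient. It can then be chosen with real rank zero.
\end{cor}

If we stop counting traces, we can ask for other things instead.

\begin{thm}\label{thm:more}
\begin{enumerate}
\item[(i)] A single Popa algebra, with real rank zero, stable rank one and comparison, is weakly dense in every II$_1$ factor.
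\item[(ii)] A single Popa algebra is weakly dense in every nonzero von Neumann algebra with separable predual and no finite type {\rm I} summand.
\item[(iii)] Suppose a II$_1$ factor has a weakly dense, separable, exact C$^*$-subalgebra which contains, unitally, a simple infinite dimensional AF algebra. Then it contains a weakly dense exact Popa algebra. This applies to $L(\mathbb F_2)$ and to certain factors with property {\rm (T)}.
\end{enumerate}
\end{thm}

One cannot have exactness and a unique trace together unless the factor is $\cR$; see the introduction of \cite{brown:unique}.

The key idea is Brown's, from \cite{brown:unique}, which in turn builds on Dadarlat's Goodearl-type limits \cite{dadarlat}. He starts with an extension $E$ of an MF algebra by $\bigoplus M_{k_n}$, and at each step moves one matrix coordinate of $E$ into a corner of small trace. The small corners make the limit simple, while the quotient of $E$ survives on a large corner and dictates the traces. To find space for the small corners he tensors with matrix algebras, and this is what makes his factors McDuff.

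We make two changes. First, the corners are reserved in advance \emph{inside} $E$, so that $E$ is carried along with multiplicity one. Second, $B$ need not be MF, so we build an MF cover of $B$ which has no additional traces. The cover combines ordinary microstates with $*$-strongly convergent sequences of matrices, a device due to Goodearl--Menal \cite{gm} and Hadwin \cite{hadwin}.

The presentation also follows \cite{brown:unique}. Section \ref{sec:properties} lists the data we need and defines the inductive system. Section \ref{sec:works} takes the data for granted and checks that the limit does its job. Section \ref{sec:details} produces the data and collects the consequences.

\section{The Construction: Data and Connecting Maps}
\label{sec:properties}

\subsection*{The extension}
Fix $B$ as in Theorem \ref{thm:general}. We need a C$^*$-subalgebra
$$E\subset \Pi=\prod_{i\geq 0}M_{k_i}$$
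with the following properties.
\begin{enumerate}
\item[(1)] $E$ is separable and contains $1$ and the ideal $K=\bigoplus M_{k_i}$. There is a surjective $*$-homomorphism $\theta\colon E\to B$ which vanishes on $K$.
\item[(2)] Every trace on $E$ which vanishes on $K$ factors through $\theta$.
\item[(3)] $E$ has each of real rank zero, stable rank one and comparison that $B$ has.
\end{enumerate}
Write $x(i)$ for the $i$-th coordinate of $x\in\Pi$. Let $P_n\in E$ be the central projection with $P_n(i)=0$ for $i<n$ and $P_n(i)=1$ for $i\geq n$. Note that $\theta(P_n)=1$. Put $\e_n=2^{-n-1}$.

\subsection*{The reserved corners}
For each $n\geq0$ we also need:
\begin{enumerate}
\item[(4)] a finite dimensional subalgebra $W_n\subset P_nE$ with unit $P_n$, such that $P_{n+1}W_n\subset W_{n+1}$;
\item[(5)] a projection $p_n\in W_n$ such that $P_{n+1}p_n\leq p_{n+1}$, and $\gamma(p_n)\geq 1-\e_n$ for every trace $\gamma$ on $W_n$;
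\item[(6)] a unital $*$-homomorphism
$$\rho_n\colon p_n(n)M_{k_n}p_n(n)\to q_nW_{n+1}q_n,\qquad q_n=p_{n+1}-P_{n+1}p_n,$$
where the projection $q_n$ is required to be full in $W_{n+1}$.
\end{enumerate}
By (5) we have $P_n-p_n\precsim p_n$ in $W_n$. So $p_n$ is full in $P_nE$, and the domain of $\rho_n$ is a nonzero matrix algebra.

\subsection*{The inductive system}
Set $A_n=p_nEp_n$ and define
$$\p_n\colon A_n\to A_{n+1},\qquad \p_n(x)=P_{n+1}x+\rho_n(x(n)).$$
In words, coordinate $n$ is removed and stored under $q_n$, and the rest of $x$ stays where it was. The two summands live under the orthogonal projections $P_{n+1}p_n$ and $q_n$. Since $\rho_n$ is injective, $\p_n$ is a unital, injective $*$-homomorphism.

Let $\p_{m,n}=\p_{m-1}\circ\cdots\circ\p_n$. Induction on $m$ gives, for $x\in A_n$,
\begin{equation}\label{eq:comp}
\p_{m,n}(x)=P_mx+\sum_{j=n}^{m-1}P_m\,\rho_j\big(\p_{j,n}(x)(j)\big).
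\end{equation}
The terms have norm at most $\|x\|$. They live under the orthogonal projections $P_mp_n,P_mq_n,\ldots,P_mq_{m-1}$, whose sum is $p_m$.

\section{Why it is enough}
\label{sec:works}

Let $A$ be the inductive limit. It is separable and unital, and the $A_n$ form a dense nest of RFD subalgebras. We still have to check simplicity, Popa's condition, and (a), (b), (c). Condition (2) will be used only for (b), and condition (3) only for (c).

\subsection*{Simplicity and Popa's condition}
This is the usual argument. A nonzero ideal of $A$ contains a nonzero $x\in A_n$ for some $n$. Pick $j\geq n$ with $x(j)\neq0$. By \eqref{eq:comp}, $y=\p_{j,n}(x)(j)$ is nonzero, and the ideal contains
$$q_j\,\p_{j+1,n}(x)=\rho_j(y).$$
The domain of $\rho_j$ is simple, so the ideal contains $q_j$. By (6), $q_j$ is full in $p_{j+1}W_{j+1}p_{j+1}$, which is a unital subalgebra of $A$. Hence $A$ is simple.

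The projection $q_n$ commutes with $\p_n(A_n)$ and compresses it into the finite dimensional algebra $q_nW_{n+1}q_n$. As $\bigcup A_n$ is dense, $A$ is a Popa algebra.

\subsection*{Representations}
Here is where multiplicity one pays off. The projections $R_n$ below play the role of those in \cite[Lemma 3.1]{brown:unique}.

\begin{lem}\label{lem:rep}
Let $\pi$ be a unital representation of $B$, and put $N=\pi(B)''$, $R_n=\pi\theta(p_n)$ and $R=\sup_n R_n$. There is a unital $*$-homomorphism $\hat\pi\colon A\to RNR$ with weakly dense range such that
$$\hat\pi(x)=\lim_{m\to\infty}\pi\theta(\p_{m,n}(x))\qquad(x\in A_n)$$
in the strong topology. Moreover $R\sim1$ in $N$, and $R=1$ if $N$ is finite.
\end{lem}

\begin{proof}
The $R_n$ increase, and $R_{j+1}-R_j=\pi\theta(q_j)$. By \eqref{eq:comp},
$$\pi\theta(\p_{m,n}(x))=\pi\theta(x)+\sum_{j=n}^{m-1}z_j,$$
where $z_j\in(R_{j+1}-R_j)N(R_{j+1}-R_j)$ is independent of $m$ and $\|z_j\|\leq\|x\|$. These sums converge $*$-strongly. The limits define unital $*$-homomorphisms $A_n\to RNR$ compatible with the connecting maps, hence a map $\hat\pi$ on $A$. We also see that
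\begin{equation}\label{eq:error}
\hat\pi(x)-\pi\theta(x)\in(R-R_n)N(R-R_n),\qquad \|\hat\pi(x)-\pi\theta(x)\|\leq\|x\|
\end{equation}
for $x\in A_n$.

Given $y\in E$, apply \eqref{eq:error} to $p_nyp_n\in A_n$. Since $R_n\to R$ strongly, we get
\begin{equation}\label{eq:dense}
\hat\pi(p_nyp_n)\longrightarrow R\,\pi\theta(y)\,R\quad\text{strongly}.
\end{equation}
As $\theta$ is onto, $\hat\pi(A)$ is weakly dense in $RNR$.

For the last sentence, treat the finite and properly infinite summands of $N$ separately. If $N$ is finite, (5) shows that $\tau(1-R_n)\leq\e_n$ for every normal trace $\tau$ on $N$. Hence $R=1$. If $N$ is properly infinite, then $1-R_0\precsim R_0$ forces $R_0$ to be properly infinite. So $1\precsim R_0\oplus R_0\sim R_0\leq R$, and $R\sim1$.
\end{proof}

Thus $RNR\cong N$, and $\hat\pi$ is injective because $A$ is simple. This proves (a). Taking $\pi$ faithful shows that $A$ is infinite dimensional.

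\subsection*{Traces}
For $\tau\in T(B)$, keep the name $\tau$ for the faithful normal extension to $\pi_\tau(B)''$, and put $\hat\tau=\tau\circ\hat\pi_\tau$. In this case $R=1$, so Lemma \ref{lem:rep} identifies $(\pi_{\hat\tau}(A)'',\hat\tau)$ with $(\pi_\tau(B)'',\tau)$. The next result therefore finishes (b).

\begin{prop}
The map $\tau\mapsto\hat\tau$ is an affine homeomorphism of $T(B)$ onto $T(A)$.
\end{prop}

\begin{proof}
Let $x\in A_n$ be a contraction and $m\geq n$. Applying \eqref{eq:error} to $\p_{m,n}(x)$ gives
\begin{equation}\label{eq:trace}
|\hat\tau(x)-\tau\theta(\p_{m,n}(x))|\leq\e_m
\end{equation}
for all $\tau$. So the map is affine and continuous. It is injective because \eqref{eq:dense} gives $\tau\theta(y)=\lim_n\hat\tau(p_nyp_n)$ for $y\in E$.

Now let $\sigma\in T(A)$. Since $p_l$ is full in $P_lE$, the restriction of $\sigma$ to $A_l$ extends to a bounded positive tracial functional on $P_lE$. Normalize it and compose with $y\mapsto P_ly$. The result is a trace $\tau_l$ on $E$ with
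$$\tau_l(P_l)=1,\qquad \tau_l|_{A_l}=t_l\,\sigma|_{A_l},\qquad t_l=\tau_l(p_l)\geq1-\e_l.$$
A weak-$*$ cluster point of $(\tau_l)$ vanishes on $K$. By (2) it equals $\tau\theta$ for some $\tau\in T(B)$.

Take $x$ as above and $l>m\geq n$. By \eqref{eq:comp}, the difference $\p_{l,n}(x)-P_l\p_{m,n}(x)$ is a contraction living under $p_l-P_lp_m$. The restriction of $\tau_l$ to $W_m$ is a trace, so $\tau_l(p_l-P_lp_m)\leq\e_m$ by (5). Hence
$$|t_l\,\sigma(x)-\tau_l(\p_{m,n}(x))|\leq\e_m.$$
Passing to the cluster point gives $|\sigma(x)-\tau\theta(\p_{m,n}(x))|\leq\e_m$. Compare with \eqref{eq:trace} and let $m\to\infty$ to get $\sigma=\hat\tau$. Finally, a continuous bijection of compact Hausdorff spaces is a homeomorphism.
\end{proof}

\subsection*{Real rank, stable rank and comparison}
Approximate divisibility is not available to us, since it would make the factors McDuff. So all three properties have to come from (3). Real rank zero and stable rank one pass to corners and to inductive limits (see \cite{bp}, \cite[V.3]{blackadar}). That leaves comparison.

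\begin{prop}
If $E$ has comparison, so does $A$.
\end{prop}

\begin{proof}
First consider $A_n$. Let $p,q$ be projections over $A_n$ with $\gamma(p)<\gamma(q)$ for all $\gamma\in T(A_n)$. A trace on $E$ either vanishes on $P_n$ or is nonzero on the full projection $p_n\in P_nE$. In both cases it is strictly smaller on $p$ than on $q\oplus(1-P_n)$. So $p\precsim q\oplus(1-P_n)$ over $E$. Multiplying by $P_n$ gives $p\precsim q$, and the partial isometry is automatically a matrix over $A_n$.

The passage to the limit is the compactness argument of \cite[Section 3]{brown:unique}. Let $p,q$ be projections over $A$ with $\sigma(p)<\sigma(q)$ for all $\sigma\in T(A)$. Up to equivalence they are projections over some $A_n$. If every $A_m$, $m\geq n$, had a trace $\gamma_m$ with $\gamma_m(p)\geq\gamma_m(q)$, a cluster point of state extensions of the $\gamma_m$ would be a trace on $A$ with the same inequality. Hence the strict inequality holds for all traces on some $A_m$, and $p\precsim q$.
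\end{proof}

\section{How to get the data}
\label{sec:details}

Let $V\subset B$ be the given simple AF algebra. Write it as the closure of an increasing union of finite dimensional subalgebras $V_m$, each containing $1$.

\subsection*{Reserving the corners}
Suppose for the moment that we have unital $*$-homomorphisms $\iota_m\colon V_m\to M_{k_m}$. No compatibility between them is needed here.

\begin{lem}\label{lem:corners}
After passing to a subsequence of the indices $m$ and renumbering, there are increasing projections $e_n\in V_n$ with the following properties. Every trace on $V_n$ is at least $1-\e_n$ on $e_n$. The projection $e_{n+1}-e_n$ is full in $V_{n+1}$, and is the unit of a copy of $M_{d_n}$ in $V_{n+1}$, where $d_n=\rank\iota_n(e_n)$.
\end{lem}

\begin{proof}
Since $V$ is simple and infinite dimensional, a nonzero projection of $\bigcup V_m$ dominates arbitrarily many nonzero orthogonal projections of $\bigcup V_m$. Each of these is full in $V_m$ for large $m$. So the smallest rank of the original projection among the matrix blocks of $V_m$ tends to infinity with $m$.

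We choose indices $m(n)$ and projections $1\neq e_n\in V_{m(n)}$ by induction. Take $m(0)$ so that all blocks have size at least $2$, and let $1-e_0$ be a minimal projection. Given $e_n$ and $m(n)$, put $d_n=\rank\iota_{m(n)}(e_n)\geq1$. Choose $m(n+1)>m(n)$ so that $1-e_n$ has rank greater than $d_n/\e_{n+1}$ in every block of $V_{m(n+1)}$.

In each block take a subprojection of $1-e_n$ whose rank is the largest multiple of $d_n$ strictly below the rank of $1-e_n$. This multiple is positive. Add these subprojections to $e_n$ to get $e_{n+1}$. Then $1-e_{n+1}$ has rank between $1$ and $d_n$ in each block, and each block has size greater than $d_n/\e_{n+1}$.
\end{proof}

After this renumbering, define $\tilde\iota_n\colon V_n\to\Pi$ by
$$\tilde\iota_n(v)=(0,\ldots,0,\iota_n(v),\iota_{n+1}(v),\ldots),$$
and put $W_n=\tilde\iota_n(V_n)$ and $p_n=\tilde\iota_n(e_n)$. We have $P_{n+1}\tilde\iota_n(v)=\tilde\iota_{n+1}(v)$, so $q_n=\tilde\iota_{n+1}(e_{n+1}-e_n)$. Also $p_n(n)$ has rank $d_n$. Therefore \emph{conditions {\rm (4)--(6)} hold for any $E$ which satisfies {\rm (1)} and contains all the $W_n$.}

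\subsection*{The matrix models}
Our matrices will have two blocks. A small one remembers the norm of $B$, and a large one supplies the trace. The $2$-norm on a matrix algebra is always that of the normalized trace.

We begin with the large block. Since $B$ is separable and has a hyperlinear trace, there is a unital $*$-homomorphism from $B$ into the quotient of some $\prod M_{n_m}$ by the ideal of sequences tending to $0$ in $2$-norm. Choose a linear lift $b\mapsto(\mu_m(b))_m$; no continuity is required. We are free to pass to subsequences and to replace each $\mu_m$ by a multiple of itself.

Matrix units lift from this quotient, though perhaps not unitally. Lift each $V_r$ in turn and take a diagonal subsequence. We obtain $*$-homomorphisms $\kappa_m\colon V_m\to M_{n_m}$ with
$$\|\kappa_m(v)-\mu_m(v)\|_2\to0\qquad\Big(v\in\bigcup_rV_r\Big).$$
The trace of $\kappa_m(1)$ tends to $1$. So we may compress everything by this projection and assume that $\kappa_m$ is unital.

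For the small block, represent $B$ faithfully and unitally on a separable Hilbert space $H$. Choose increasing finite dimensional subspaces $H_m$ with dense union such that $V_mH_m\subset H_m$. Taking multiples of $\mu_m$ and $\kappa_m$, arrange that
\begin{equation}\label{eq:small}
\dim H_m/n_m\to0.
\end{equation}
Choose a subspace $H_m'\perp H_m$ of dimension $n_m$ and identify $M_{n_m}$ with $\mathbb B(H_m')$. Put
$$M_{k_m}=\mathbb B(H_m\oplus H_m')\subset\mathbb B(H).$$
With $Q_m$ the projection onto $H_m$, define
$$\lambda_m(b)=Q_mbQ_m\oplus\mu_m(b),\qquad \iota_m(v)=v|_{H_m}\oplus\kappa_m(v).$$

A bounded sequence of operators living on the spaces $H_m'$ tends to $0$ $*$-strongly. Together with \eqref{eq:small}, this gives the following, for $b\in B$ and $v\in\bigcup V_r$.
\begin{enumerate}
\item[$\bullet$] $\lambda_m(b)\to b$ and $\iota_m(v)\to v$ $*$-strongly.
\item[$\bullet$] The map $b\mapsto(\lambda_m(b))_m$ is a unital $*$-homomorphism modulo sequences tending to $0$ in $2$-norm.
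\item[$\bullet$] $\|\iota_m(v)-\lambda_m(v)\|_2\to0$.
\end{enumerate}
All of this survives passage to a subsequence, so we apply Lemma \ref{lem:corners} now.

\subsection*{A large extension}
Let $\cE$ be the set of $x\in\Pi$ such that $x(i)$ converges $*$-strongly to some element $\theta(x)\in B$, and
$$\|x(i)-\lambda_i(\theta(x))\|_2\to0.$$
The first requirement defines a C$^*$-algebra on which $\theta$ is a $*$-homomorphism. The second says that two $*$-homomorphisms on that algebra agree. So $\cE$ is a C$^*$-algebra. It contains $1$, $K$, all the $W_n$ and all the sequences $(\lambda_i(b))_i$. In particular $\theta\colon\cE\to B$ is onto. Its kernel is
$$J=\{x\in\Pi : x(i)\to0\ \text{$*$-strongly and in $2$-norm}\}\supset K.$$

Although $J$ is not an ideal of $\Pi$, we do have $J\Pi J\subset J$. Thus $M_r(J)$ is a hereditary subalgebra of the von Neumann algebra $M_r(\Pi)$, and so it has real rank zero \cite{bp}. Its projections are also easy to move.

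\begin{lem}\label{lem:move}
Let $e\in M_r(J)$ and $f\in M_r(\Pi)$ be projections. Assume that $\rank e(i)\leq\rank f(i)$ for all $i$, and that $\rank f(i)-\rank e(i)\geq r\dim H_i$ for all large $i$. Then $e$ is equivalent, in $M_r(J)$, to a subprojection of $f$.
\end{lem}

\begin{proof}
For large $i$, the range of $f(i)$ meets $(H_i')^r$ in a space of dimension at least $\rank e(i)$. So we can choose projections $e'(i)\leq f(i)$, with the same rank as $e(i)$, which live on $(H_i')^r$ for all large $i$. Then $e'(i)\to0$ strongly, and $\|e'(i)\|_2=\|e(i)\|_2\to0$. Hence $e'\in M_r(J)$. A partial isometry of $M_r(\Pi)$ from $e$ to $e'$ lies in $e'M_r(\Pi)e\subset M_r(J)$.
\end{proof}

\begin{prop}\label{prop:big}
The algebra $\cE$ satisfies {\rm (2)} and {\rm (3)}.
\end{prop}

\begin{proof}
\emph{Traces.} Let $\sigma$ be a trace on $\cE$ which vanishes on $K$. Fix a projection $e\in J$ and $r\geq1$. Both $\rank e(i)$ and $\dim H_i$ are $o(k_i)$. So for large $s$, Lemma \ref{lem:move} applies to the direct sum of $r$ copies of $P_se$ and to $f=1\oplus0\oplus\cdots\oplus0$. It gives $r\sigma(e)=r\sigma(P_se)\leq1$. Hence $\sigma(e)=0$. Since $J$ is the closed span of its projections, $\sigma$ factors through $\theta$.

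\emph{Real rank zero.} Assume $B$ has real rank zero. By \cite[Theorem 3.14]{bp} it suffices to lift projections from $B$ to $\cE$. Let $x\in\cE$ be a self-adjoint lift of a projection, and put $e=\chi_{[1/2,\infty)}(x)\in\Pi$. Functional calculus gives
$$(e-x)^2\leq4(x^2-x)^2\in J.$$
As $J$ is hereditary in $\Pi$, we get $e-x\in J$. So $e\in\cE$ is the desired lift.

\emph{Stable rank one.} Assume $B$ has stable rank one. The $x\in\cE$ with $\theta(x)$ invertible are then dense, so it suffices to approximate such an $x$ by invertibles. Write $x=u|x|$ with $u$ a unitary of $\Pi$. Choose $\delta>0$ below the spectra of $|\theta(x)|$ and $|\theta(x)^*|$, and let $g(t)=\max(0,1-t/\delta)$. Then $g(|x|)$ and $g(|x^*|)$ belong to $J$, so
$$ug(|x|)=g(|x^*|)^{1/2}\,u\,g(|x|)^{1/2}\in J.$$
On the other hand $u(1-g(|x|))=x\max(|x|,\delta)^{-1}\in\cE$. Thus $u\in\cE$, and $x$ is the limit of the invertible elements $u(|x|+1/n)$.

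\emph{Comparison.} Assume $B$ has comparison, and let $p,q\in M_r(\cE)$ be projections with $\sigma(p)<\sigma(q)$ for all $\sigma\in T(\cE)$. By compactness the gap is at least some $\delta>0$. The coordinate traces then give
\begin{equation}\label{eq:gap}
\rank q(i)-\rank p(i)\geq\delta k_i\qquad(i\geq0).
\end{equation}
The traces coming from $B$ give $\theta(p)\precsim\theta(q)$. Lift the partial isometry to some $v\in qM_r(\cE)p$, so that $p-v^*v\in pM_r(J)p$. This last algebra has an approximate unit of projections. Hence it contains a projection $e$ with
$$\|(p-e)(p-v^*v)(p-e)\|<1.$$
The polar decomposition of $v(p-e)$ now takes place in $M_r(\cE)$, and shows that $p-e$ is equivalent to some $q'\leq q$. Since
$$\rank(q-q')(i)-\rank e(i)=\rank q(i)-\rank p(i),$$
\eqref{eq:gap} and \eqref{eq:small} allow us to apply Lemma \ref{lem:move}. It gives $e\precsim q-q'$, and so $p\precsim q$.
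\end{proof}

\subsection*{Making it separable}
The only thing wrong with $\cE$ is its size. The remedy is a standard closing-off argument (cf.\ \cite[II.8.5]{blackadar} and, for traces, \cite{ozawa}).

\begin{lem}\label{lem:sep}
Let $C$ be a unital C$^*$-algebra with a trace, and $C_0\subset C$ a separable subalgebra. There is a separable unital subalgebra $C_\infty$, with $C_0\subset C_\infty\subset C$, such that every trace on $C_\infty$ extends to a trace on $C$, and $C_\infty$ has each of real rank zero, stable rank one and comparison that $C$ has.
\end{lem}

\begin{proof}
For self-adjoint $x\in C$ put $s(x)=\max_{\tau\in T(C)}\tau(x)$. Given $\delta>0$, there is a finitely generated unital subalgebra $C(x,\delta)\ni x$ all of whose traces are less than $s(x)+\delta$ at $x$. Otherwise we could extend the offending traces to states on $C$. A cluster point along the net of finitely generated subalgebras would then be a trace on $C$ exceeding $s(x)$ at $x$.

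Given a separable $C_t$, let $C_{t+1}$ be generated by $C_t$, the unit, and the following.
\begin{enumerate}
\item[$\bullet$] The algebras $C(x,1/j)$, for $j\geq1$ and $x$ in a countable dense set of self-adjoint elements of $C_t$.
\item[$\bullet$] If $C$ has stable rank one (real rank zero), sequences of invertible (invertible self-adjoint) elements converging to the members of a countable dense subset of $C_t$ (of its self-adjoint part).
\item[$\bullet$] The entries of a partial isometry implementing $p\precsim q$, whenever this relation holds over $C$. Here $p,q$ range over countable dense sets of projections in the matrix algebras over $C_t$.
\end{enumerate}
Let $C_\infty$ be the closure of $\bigcup C_t$. Each of its traces $\gamma$ satisfies $\gamma(x)\leq s(x)$ for all self-adjoint $x\in C_\infty$. By Hahn--Banach, $\gamma$ lies in the compact convex set of restrictions of traces on $C$.

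The claims about the ranks are clear. For comparison, any two projections over $C_\infty$ are equivalent to a pair $p,q$ considered at some stage. A strict inequality for all traces on $C_\infty$ implies one for all traces on $C$. So $p\precsim q$ over $C$, and we have adjoined a partial isometry which implements this.
\end{proof}

Apply the lemma to $C=\cE$, with $C_0$ generated by $K$, the $W_n$, and lifts of a dense sequence in $B$. Put $E=C_\infty$. Then (1) and (3) hold, and hence so do (4)--(6). A trace on $E$ which vanishes on $K$ extends to $\cE$, so it vanishes on $E\cap J$ by Proposition \ref{prop:big}. This is (2), and Theorem \ref{thm:general} is proved.

\subsection*{Back to factors}
We use one familiar fact: a separable, unital, quasidiagonal algebra has a hyperlinear trace. Indeed, its asymptotically multiplicative u.c.p.\ maps into matrix algebras define a unital $*$-homomorphism into their tracial ultraproduct. Let $\cU$ denote the CAR algebra.

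\begin{proof}[Proof of Theorem \ref{thm:main}]
The factor $M$ has real rank zero, stable rank one, comparison and a unique trace, and it contains $\cU$ unitally. By Lemma \ref{lem:sep}, some separable, weakly dense subalgebra $B_M\subset M$ has all these features.

If $M$ embeds into $\cR^\omega$, apply Theorem \ref{thm:general} to $B=B_M$. If not, apply it to $B=B_M\oplus\cU$. This algebra contains $\cU$ diagonally, has the three properties in (c), and has two extremal traces, the second of which is hyperlinear. In both cases (a), (b) and (c) give the algebra we want.

Finally, suppose a weakly dense, unital, quasidiagonal subalgebra of $M$ has a unique trace. By Lemma \ref{lem:sep} we may assume it is separable. Its trace is hyperlinear and is the restriction of the trace of $M$. So $M$ embeds into $\cR^\omega$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rr}]
An infinite dimensional Popa algebra has a hyperlinear trace and no finite dimensional GNS representation, and (b) transfers both facts to $B$. Conversely, Elliott and R{\o}rdam proved that a unital C$^*$-algebra of real rank zero without finite dimensional quotients contains, unitally, a simple infinite dimensional AF algebra \cite{er}. So Theorem \ref{thm:general} applies.
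\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:more}]
Let $B_0$ be the full unital free product $\cU*C^*(\mathbb F_\infty)$. It maps onto $\cU$, so it has a hyperlinear trace. A von Neumann algebra as in (ii) contains $\cU$ unitally, by repeated halving of the unit, and is generated by countably many unitaries. It is therefore the weak closure of a representation of $B_0$. Part (a) of Theorem \ref{thm:general} gives (ii).

For (i), let $C$ be the $\ell^\infty$-product of one II$_1$ factor from each isomorphism class. Being a finite von Neumann algebra, $C$ has real rank zero, stable rank one and comparison. Choose a unital $*$-homomorphism $B_0\to C$ with weakly dense range in every coordinate. Enlarge its image, by Lemma \ref{lem:sep}, to a separable algebra $B$ with the same three properties. The coordinate $\cR$ gives $B$ a hyperlinear trace. Now use (a) and (c).

For (iii) we need different data. Let $B$ be the exact subalgebra and $V\subset B$ the AF algebra. The mapping cylinder
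$$B'=\{f\in C([0,1],B):f(0)\in V\}$$
is exact, contains $V$ as the constant functions, and maps onto $B$ by evaluation at $1$. It is homotopy equivalent to $V$, so it is quasidiagonal by Voiculescu's theorem \cite{voiculescu}. Choose u.c.p.\ maps $\lambda_m\colon B'\to M_{k_m}$ which are asymptotically multiplicative and asymptotically isometric in norm.

Finite dimensional algebras have stable relations. So, along a subsequence, there are unital $*$-homomorphisms $\iota_m\colon V_m\to M_{k_m}$ with $\|\iota_m-\lambda_m|_{V_m}\|\to0$. Apply Lemma \ref{lem:corners}, and put
$$E=\{(\lambda_i(f))_i:f\in B'\}+K.$$
This is an extension of $B'$ by $K$ which contains every $W_n$, so (1) and (4)--(6) hold. It has a u.c.p.\ splitting, and a semisplit extension of exact algebras is exact \cite[Section 10.2]{bo}. Hence the $A_n$ are exact, and so is $A$. As noted in Section \ref{sec:works}, conditions (2) and (3) are not needed to show that $A$ is a Popa algebra satisfying (a).

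It remains to give the examples. The reduced free product of $\cU$ and $C(\mathbb T)$, with respect to their canonical traces, is exact \cite{dykema:exact}. It is weakly dense in $\cR*L(\mathbb Z)\cong L(\mathbb F_2)$ \cite{dykema:matrix}.

For property (T), take the ICC Kazhdan group $\mathbb Z^4\rtimes\mathrm{Sp}_4(\mathbb Z)$ (see \cite{bhv}). Twist it by the invariant cocycle $e^{\pi i t\,\omega(v,w)}$ on $\mathbb Z^4$, where $\omega$ is the symplectic form and $t$ is irrational. The reduced twisted group algebra is the reduced crossed product of a noncommutative torus by an exact group, so it is exact. It contains an irrational rotation algebra, which is simple and has real rank zero \cite{ee}. By \cite{er} it therefore contains a suitable AF algebra. Its weak closure is a II$_1$ factor with property (T), by the argument of Connes and Jones \cite{cj}: the cocycle cancels when the canonical unitaries act on a bimodule by conjugation.
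\end{proof}

We do not know whether the AF subalgebra can be dropped from the hypothesis of (iii).

\end{document}
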